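\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,float,geometry}
\usepackage[authoryear,round]{natbib}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pl}{\underline{p}}

\begin{document}
\title{Estimating dynamic games with a persistent latent state without initial values or equilibrium computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies dynamic discrete games with a serially correlated latent state. The latent state may be continuous, of any dimension, and affected by the players' actions, while all observed variables are discrete. If the latent state is persistent and the observed state shifts the choice probabilities in all directions, a long panel identifies the law of the latent choice probabilities, and with it the payoff parameters. No proxy variable or completeness condition is needed.

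The argument yields two explicit estimators. When the latent state stays unchanged with probability above one half, least squares on sample averages has error $O(e^{-cT}+N^{-c})$ with $N$ markets and $T$ periods, uniformly over all latent state spaces. Neither the threshold one half nor the exponential order in $T$ can be improved. When there are finitely many latent states, linear algebra gives a $\sqrt N$-consistent estimator for fixed $T$, and one step of the Sequential Linearly Constrained (SLC) algorithm then comes within $O_p(1/N)$ of the global maximum likelihood estimator.

{\flushleft\textbf{Keywords:} Dynamic games; Unobserved heterogeneity; CCP estimation; Identification; SLC algorithm}
\end{abstract}

\section{Introduction}

Many structural estimators solve a problem of the form
\begin{equation}
\min_{\vartheta,Y}\ Q(\vartheta,Y)\quad\text{s.t.}\quad G(Y;\vartheta)=0,\label{eq:obj}
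\end{equation}
where $\vartheta$ is the parameter, $Y$ collects equilibrium objects, and $G=0$ is the equilibrium condition. Sequential algorithms avoid solving the constraint at every trial parameter \citep{am2002,db2025}. \citet{f2026} gives a general theory of them and proposes the Sequential Linearly Constrained (SLC) algorithm. From a sufficiently accurate consistent estimate, one SLC step is efficient. From an arbitrary point, even the stabilized algorithm is only guaranteed to solve the first-order conditions. He therefore ends by asking whether inexpensive consistent estimators exist beyond the few models where they are known.

When all persistent states are observed, \citet{hm1993} supply the answer: estimate the conditional choice probabilities (CCPs) by frequencies and solve a linear system. This fails once a persistent state is unobserved, as in the dynamic game of \citet{f2026}. The CCPs then depend on a variable on which the researcher cannot condition, and past actions make that variable correlated with the observed state. Common practice is to posit a few latent values and run a local search from several starting points.

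This paper answers the question for dynamic discrete games with a persistent latent state, including single-agent models. There are three main results.

The first is identification (Proposition \ref{prop:id}). It suffices, up to regularity conditions, that every function of the latent state is positively autocorrelated and that the observed state shifts the CCPs in all directions. The latent state can take values in any standard Borel space. Its transition is unknown and may depend on actions, and it may be correlated with the initial observed state. Discrete data then determine the law of the entire latent CCP process. For example, the model of \citet{rust1987} with a Gaussian autoregressive latent state is identified even if the researcher does not know that the state is Gaussian, linear or scalar.

The second is a two-step estimator that does not model the latent state (Proposition \ref{prop:rate}). If that state stays unchanged with probability above $1/2$, the estimator has error $O(e^{-cT}+N^{-c})$ and takes $O(N\log N)$ operations. The constants do not depend on the number or dimension of the latent states.

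The third concerns parametric models with finitely many latent states (Proposition \ref{prop:slc}). The same construction gives $\sqrt N$-consistent values of both $\vartheta$ and $Y$, and one SLC step reproduces the global solution of (\ref{eq:obj}) up to $O_p(1/N)$. The model may have multiple equilibria, and none is ever computed. Table \ref{tab:comp} compares these results with earlier ones.

\begin{table}[H]
\caption{Approaches to dynamic models with a latent state}\label{tab:comp}
\centering\scriptsize
\begin{tabular}{llll}
\hline
 & Latent state & Main requirement & Result\\
\hline
\citet{hs2012} & Discrete or continuous & Equally rich observed proxy & Identification\\
EM algorithms & Finite & Starting values & Local search\\
SLC & Finite & Consistent starting values & Efficiency\\
Propositions \ref{prop:id}, \ref{prop:rate} & Any space & Persistence, shifter, long panel & Identification, estimator\\
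Proposition \ref{prop:slc} & Finite & Nonsingular transitions, shifter & Efficiency\\
\hline
\end{tabular}
\end{table}

The construction has two steps. First, the probability of a history depends on the length of each spell in which the observed state and the actions stay unchanged. Persistence lets us extrapolate this dependence backward, which undoes one period of latent dynamics and isolates ratios of CCPs at a single latent value. Second, CCPs sum to one at every latent value. With a shifter, these adding-up restrictions turn the ratios into levels.

Section \ref{sec:lit} discusses related work. Section \ref{sec:inv} develops the inversion at the population level, and Section \ref{sec:est} turns to estimation and to the limits of the method. Section \ref{sec:ex} checks the assumptions in two standard models, and Section \ref{sec:concl} concludes. Proofs are in Appendix \ref{sec:proof}.

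\section{Literature}\label{sec:lit}

The second stage of our estimators is the usual CCP regression of \citet{hm1993}, \citet{am2007} and \citet{psd2008}. \citet{am2011} combine it with the EM algorithm to allow finitely many latent states. \citet{cks2026} develop truncated sequential versions for permanent types and prove local convergence. \citet{kss2021} allow general market-level unobservables when many agents share each market, so that the CCPs of each market and period can be estimated directly. We observe only one action profile per market and period.

On identification, \citet{ks2009} treat finitely many permanent types. The closest work is \citet{hs2012}, who allow a Markov latent state. They assume that certain operators between latent and observed variables are invertible, so a continuous latent state calls for a continuous observed one. \citet{lxx2022} and \citet{hj2026} give related results under rank conditions, and \citet{c2014} studies generic identification when all variables are discrete. \citet{bc2023} use instruments to obtain identified sets.

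We borrow from \citet{hs2012} the idea of cancelling the latent transition in a ratio of operators. We do not assume that observables are complete for the latent state, and the inversion uses adding-up restrictions in place of their spectral decomposition. The two sets of results are not nested. They need only four or five periods, and they let the observed and latent states enter each other's transitions, which we exclude. To our knowledge, point identification with an unrestricted time-varying latent state space and only discrete observables is new for this class of models.

For hidden Markov models without feedback, \citet{ahl2016} prove identification with finitely many states, a nonsingular transition matrix and distinct emission laws. \citet{gll2020} allow a continuous state observed with additive noise. Section \ref{sec:finite} uses the observable matrix representation of \citet{hkz2012}, but derives its rank conditions from the model. The trade of bias against coefficient size in Section \ref{sec:general} follows the spirit of \citet{ms2013}. The efficiency of one step from a consistent start is due to \citet{db2025} and \citet{f2026}; our contribution there is the start.

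\section{CCP inversion with a persistent latent state}\label{sec:inv}

This section takes the distribution of observed histories as known.

\subsection{Problem setting}

Players $j=1,\dots,J$ choose actions from finite sets that contain a reference action $0$. Let $\A$ be the set of action profiles, and write $0$ also for the profile of reference actions. All players see a state $(x,s)$. The researcher sees $x$, which lies in a finite set $\X$, but not $s$, which lies in an unknown standard Borel space $\Ss$. The flow payoff of player $j$ is
\[
h_j(x,a)'\theta+\xi_j(a_j,s)+\epsilon_j(a_j),\qquad \xi_j(0,s)=0,
\]
where the private shocks $\epsilon_j(\cdot)$ are i.i.d.\ standard Gumbel variables, centered at zero. Given $(x,s,a)$, next period's states are drawn independently from $F(\cdot|x,a)$ and $\Pi_a(s,\cdot)$.

We treat $h$, $F$ and the discount factor $\beta\in[0,1)$ as known and call $(\X,\A,h,F,\beta)$ the \emph{design}. ($F$ can be read off observed transitions.) The unknowns are $\theta$, $\xi$, the kernels $\Pi_a$, and the initial measures $\nu_x(ds)=\Pr(x_1=x,s_1\in ds)$. Let $\mu_t$ be the law of $s_t$. To keep values finite, we assume that some $\mu_1$-integrable $\varphi\ge1$ satisfies $|\xi_j|\le\varphi$ and $\Pi_a\varphi\le\varphi+\text{const}$.

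The data come from a Markov perfect equilibrium. If markets play different equilibria, the equilibrium index is part of $s$. Let $p_j^b(x,s)>0$ be the probability that $j$ chooses $b$, and put
\[
p_{x,a}(s)=\prod_jp_j^{a_j}(x,s),\qquad p(s)=(p_{x,a}(s))_{x,a}.
\]

An \emph{edge} is a triple $e=(x,a,x')$ with $F(x'|x,a)>0$, also called an $a$-edge. It is a \emph{loop} if $x'=x$. A \emph{path} is a possibly empty sequence of consecutive edges. We identify a function of $s$ with the operator that multiplies by it, and define
\[
A_e=A_{x,a}=p_{x,a}\Pi_a .
\]
For a path $w=e_1\cdots e_n$ starting at $x$, let $A_w=A_{e_1}\cdots A_{e_n}$, and let $F(w)$ be the product of its transition probabilities under $F$. Writing $\lambda f=\int f\,d\lambda$, we have
\begin{equation}
\Pr(\text{the history begins with }w)=F(w)\,\nu_xA_w1.\label{eq:path}
\end{equation}
Let $\X_a$ be the set of states at which some $a$-edge ends.

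\begin{assumption}\label{as:graph}
(a). Every state can be reached from every other state by a path.

(b). For each $a$, $F(x|x,a)>0$ for all $x\in\X_a$. The set $\X_a$ is connected by the $a$-edges between its elements, when their direction is ignored.
\end{assumption}

The first part of (b) says that repeating last period's actions can leave the observed state unchanged. Next, let $Z(s)$ be the matrix with entries $p_{x,a}(s)-p_{x',a}(s)$. It has a column for each $a\in\A$ and a row for each pair $(x,x')$ that lies in a common set $\X_b$, $b\in\A$. Its rows sum to zero.

\begin{assumption}[Relevance]\label{as:rel}
$Z(s)$ has rank $|\A|-1$ for every $s$.
\end{assumption}

Thus variation in $x$, with last period's actions held fixed, moves the CCPs in all directions. For one agent with two actions, it is enough that the CCP is not constant on some $\X_b$. The required rank does not grow with $\Ss$.

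\begin{assumption}[Persistence]\label{as:pers}
One of the following holds.

(a). Each $\Pi_a$ has an invariant probability $\pi_a$ such that $\langle f,\Pi_af\rangle>0$ for all nonzero $f\in L^2(\pi_a)$. Each $\mu_t$ has a density in $L^2(\pi_a)$, each $1/p_{x,a}$ is $\pi_a$-integrable, and the ratios $p_{x,a}/p_{x',a}$ are bounded.

(b). $\Pi_a(s,\{s\})\ge\rho>1/2$ and $p_{x,a}(s)\ge\pl>0$ for all $x,a,s$.

(c). $\Ss$ is finite and each $\Pi_a$ is nonsingular.
\end{assumption}

The inequality in (a) says that every nonconstant square-integrable function of the latent state has positive first-order autocorrelation under $\Pi_a$. Permanent heterogeneity is the case $\Pi_a=I$. The data need not be stationary.

\subsubsection*{The CCP regression}

Let $h_j^b(x,s)$ be the expectation of $h_j(x,a)$ when $j$ plays $b$ and the rivals follow their CCPs. Let $P_j^b$ be the corresponding transition operator:
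\[
P_j^bg(x,\cdot)=\sum_{a:\,a_j=b}\ \prod_{l\ne j}p_l^{a_l}(x,\cdot)\sum_{x'}F(x'|x,a)\,\Pi_ag(x',\cdot).
\]
The choice-specific values satisfy
\begin{equation}
v_j^b=(h_j^b)'\theta+\xi_j(b,\cdot)+\beta P_j^bV_j,\qquad V_j=\ln\sum_b\exp(v_j^b),\qquad v_j^b=V_j+\ln p_j^b.\label{eq:bellman}
\end{equation}
All these functions are $O(\varphi)$. Setting $b=0$ gives
\begin{equation}
V_j=(I-\beta P_j^0)^{-1}\big((h_j^0)'\theta-\ln p_j^0\big).\label{eq:value}
\end{equation}
With $\Gamma_j^b=\beta(P_j^b-P_j^0)(I-\beta P_j^0)^{-1}$, the difference $v_j^b-v_j^0$ yields
\begin{equation}
\underbrace{\ln p_j^b-\ln p_j^0+\Gamma_j^b\ln p_j^0}_{y_j^b(x,s)}=\big(\underbrace{h_j^b-h_j^0+\Gamma_j^bh_j^0}_{H_j^b(x,s)}\big)'\theta+\xi_j(b,s).\label{eq:hm}
\end{equation}
Fix a reference state $x_0$. Subtract (\ref{eq:hm}) at $x_0$ from (\ref{eq:hm}) at $x$, integrate against $\mu_1$, and stack over $(j,b,x)$. The term $\xi$ drops out, and we obtain a finite linear system
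\begin{equation}
\bar y=\bar H\theta.\label{eq:reg}
\end{equation}

\begin{assumption}\label{as:rank}
$\bar H$ has full column rank.
\end{assumption}

This is the absence of collinearity in (\ref{eq:reg}); intercepts are absorbed in $\xi$. The remaining task is to recover $(\bar H,\bar y)$, which is a nonlinear functional of CCPs that we never observe.

\subsection{The inversion formula}

By (\ref{eq:path}), the data contain a product $A_eA_{e'}$ only if $e'$ starts where $e$ ends. To keep track of this, say that $A_{(x,a,x')}$ has \emph{type} $(x,x')$, and that the empty product $I$ has type $(x,x)$ for any $x$. We allow three operations:
\begin{itemize}
\item a linear combination of expressions of one type has that type;
\item the product of types $(x,x')$ and $(x',x'')$ has type $(x,x'')$;
\item an expression of type $(x,x)$, or a square array of them, may be inverted.
\end{itemize}
Algorithm \ref{alg:inv} obtains every $p_{x,a}$ and $\Pi_a$ by these operations alone.

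\begin{algorithm}[H]
\caption{Inversion formula}\label{alg:inv}
\begin{enumerate}
\item For each edge $e=(x,a,x')$, put $R_e=A_eA_{(x',a,x')}^{-1}$. It has type $(x,x')$ and equals $p_{x,a}/p_{x',a}$.
\item If $E$ has type $(x,x')$ and equals a positive function, its \emph{reversal} is $R(ER)^{-1}$, where $R$ is the product of the $R_e$ along a path from $x'$ to $x$. The reversal has type $(x',x)$ and equals $1/E$. Multiplying the $R_e$ and their reversals along $a$-edges gives $R^a_{x,x'}=p_{x,a}/p_{x',a}$, of type $(x,x')$, for all $x,x',a$.
\item For each edge $e=(x,b,x')$ with $x\in\X_b$, put $I_e=A_{(x,b,x)}^{-1}A_e$. Products and reversals give an expression $I_{x,x'}$ of type $(x,x')$ that equals the identity, for all $x,x'\in\X_b$.
\item For each row $(x,x')$ of $Z$, put $W_{(x,x'),a}=R^0_{x_0,x'}\big(I_{x',x}R^a_{x,x_0}-R^a_{x',x_0}\big)$. With $\iota$ a vector of ones and $W'$ the transposed array,
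\[
(p_{x_0,a})_{a\in\A}=(W'W+\iota\iota')^{-1}\iota .
\]
\item For every $x$, put $I_{x,x_0}=\sum_aR^a_{x,x_0}p_{x_0,a}$, and let $I_{x_0,x}$ be its reversal. For any edge $e=(x,a,x')$, we then have, with type $(x_0,x_0)$,
\[
p_{x,a}=I_{x_0,x}R^a_{x,x_0}p_{x_0,a},\qquad \Pi_a=p_{x,a}^{-1}I_{x_0,x}A_eI_{x',x_0}.
\]
\end{enumerate}
\end{algorithm}

\begin{lem}\label{lem:formula}
Under Assumptions \ref{as:graph}, \ref{as:rel}, and either \ref{as:pers}(b) or \ref{as:pers}(c), all inverses in Algorithm \ref{alg:inv} exist and all its equalities hold.
\end{lem}

\subsection{Identification}

Under Assumption \ref{as:pers}(a), the operators $A_e$ may have no bounded inverse. The logic of the formula nevertheless applies to subspaces of functions, and it gives the following result.

\begin{prop}\label{prop:id}
Consider two models with the same design and possibly different latent spaces. Suppose both satisfy Assumptions \ref{as:graph} and \ref{as:rel} and the same part of Assumption \ref{as:pers}, and both imply the same law of $(x_t,a_t)_{t\ge1}$.

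(1). (CCP process) Fix any action profiles $a_1,\dots,a_{n-1}$, draw $(x_1,s_1)$ from $\nu$, and draw $s_{t+1}$ from $\Pi_{a_t}(s_t,\cdot)$. The law of $(x_1,p(s_1),\dots,p(s_n))$ is the same in the two models.

(2). (Payoffs) The models have the same $(\bar H,\bar y)$. Under Assumption \ref{as:rank}, they have the same $\theta$.

(3). (Latent structure) Suppose in addition that Assumption \ref{as:rank} holds and that $s\mapsto p(s)$ is one-to-one in both models. After each latent state is relabeled as $p(s)$, the models have the same $\nu$, and the same $\Pi_a$ and $\xi_j$ almost everywhere under every law $\mu_1\Pi_{a_1}\cdots\Pi_{a_n}$, $n\ge0$.
\end{prop}

Parts (1) and (2) allow distinct latent states to generate identical behavior. Part (3) recovers the primitives that counterfactual analysis uses.

\section{Estimation without initial values}\label{sec:est}

We now observe $N$ independent markets for $T$ periods each.

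\subsection{Unrestricted latent state space}\label{sec:general}

Fix a design satisfying Assumption \ref{as:graph}, a compact convex set $\Theta$, and constants $\rho>1/2$, $\pl>0$ and $\kappa>0$. Let $\M_0$ be the class of models in which $\theta\in\Theta$, $p_{x,a}\ge\pl$, the $(|\A|-1)$th largest singular value of every $Z(s)$ is at least $\kappa$, and $\|\bar Hu\|\ge\kappa\|u\|$ for all $u$. Let $\M$ consist of the models in $\M_0$ with $\Pi_a(s,\{s\})\ge\rho$ for all $a,s$. The latent space, the law of its jumps and the initial distribution are unrestricted.

In $\M$, the operator norm induced by the sup norm satisfies
\begin{equation}
\|I-A_{x,a}\|\le\sup_s\big[1-p_{x,a}(s)\big(2\Pi_a(s,\{s\})-1\big)\big]\le1-\pl(2\rho-1)<1.\label{eq:neumann}
\end{equation}
Hence $A_{x,a}^{-1}=\sum_l(I-A_{x,a})^l$. For a loop, each term is a known combination of spells of different lengths. The other inverses, the logarithms and the discounted sums have similar expansions.

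\begin{algorithm}[H]
\caption{Two-step estimator}\label{alg:two}
\begin{enumerate}
\item Expand Algorithm \ref{alg:inv} and (\ref{eq:hm}) in power series, and truncate them as in Appendix \ref{app:rate}. This approximates each entry of $(\bar H,\bar y)$ by a finite sum $\sum_wc_w\,\nu_{x(w)}A_w1$, where $x(w)$ is the start of $w$ and the $c_w$ are known.
\item Replace $\nu_{x(w)}A_w1$ by the share of markets whose history begins with $w$, divided by $F(w)$. Call the result $(\widehat H,\widehat y)$.
\item Let $\widehat\theta$ be the projection onto $\Theta$ of a least squares solution of $\widehat y=\widehat H\theta$.
\end{enumerate}
\end{algorithm}

\begin{prop}\label{prop:rate}
(1). (Uniform rate) There are constants $C,c>0$, depending only on the design and $(\Theta,\rho,\pl,\kappa)$, such that for all $N$ and $T$
\[
\sup_{\M}\ \big(E\|\widehat\theta-\theta\|^2\big)^{1/2}\le C\big(e^{-cT}+N^{-c}\big).
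\]
Algorithm \ref{alg:two} takes $O(N\log N)$ arithmetic operations, including the computation of the $c_w$.

(2). (Consistency) A variant of Algorithm \ref{alg:two} is consistent as $N,T\to\infty$ in every model of $\M_0$ that satisfies Assumption \ref{as:pers}(a) with $\Pi_a$ independent of $a$.
\end{prop}

By (1), accuracy $\varepsilon$ is reached with $O(\log(1/\varepsilon))$ periods and with a sample size and running time polynomial in $1/\varepsilon$, whatever the dimension of the latent state. The exponent $c$ does depend on the observed part of the model, and it can be small. Part (2) covers latent states that move in every period.

\subsection{Finite latent state space and one SLC step}\label{sec:finite}

Now consider a parametric model with $\Ss=\{1,\dots,k\}$. Let $Y=(v_j^b(x,s))$, let $G(Y;\vartheta)=0$ be the system (\ref{eq:bellman}), and put $\gamma=(\vartheta,Y)$, with true value $\gamma^*$. Let $Q$ be minus the average log-likelihood of the observed histories.

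\begin{assumption}\label{as:par}
(a). At $\gamma^*$, every $x$ and every $s$ has positive probability in period 1, and $p(1),\dots,p(k)$ are distinct.

(b). $\vartheta$ ranges over an open set. The primitives $(\theta,\xi,\Pi)$ are smooth functions of $\vartheta$, and $\nu$ is a smooth function of $\gamma$. Latent states are labeled so that $\xi_1(1,s)$ is strictly increasing in $s$. A known map, smooth near the true primitives, returns $\vartheta$ from $(\theta,\xi,\Pi,\nu)$.

(c). $\nabla_YG(\gamma^*)$ is nonsingular.
\end{assumption}

The last sentence of (b) only rules out redundant parameters. Let $\Delta$ be the largest number of edges needed to go from one observed state to another, and put $L=(k-1)(\Delta+1)$. For an edge $e=(x,a,x')$, define the matrices
\[
M_x[u,w]=\frac{\Pr(\text{history begins with }uw)}{F(uw)},\qquad M_e[u,w']=\frac{\Pr(\text{history begins with }uew')}{F(uew')}.
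\]
Here $u$ ends at $x$, $w$ starts at $x$, $w'$ starts at $x'$, and all three have length at most $L$.

\begin{algorithm}[H]
\caption{Efficient estimator}\label{alg:slc}
Replace the probabilities in $M_x$ and $M_e$ by sample frequencies.
\begin{enumerate}
\item For each $x$, choose $k$ rows and $k$ columns of $M_x$ by $k$ steps of Gaussian elimination with complete pivoting. Let $M_x^\circ$ and $M_e^\circ$ be the resulting submatrices, and put $\widetilde A_e=(M_x^\circ)^{-1}M_e^\circ$.
\item Run Algorithm \ref{alg:inv} on the $\widetilde A_e$ to obtain matrices $\widetilde p_{x,a}$, $\widetilde\Pi_a$ and $\widetilde I_{x,x_0}$.
\item Let the columns of $E$ be the eigenvectors of a random linear combination of the $\widetilde p_{x,a}$. Scale them so that $M^\circ_{x_0}E\iota$ is the empty-path column of $M_{x_0}$, restricted to the chosen rows.
\item Estimate $p_{x,a}$ by the diagonal of $E^{-1}\widetilde p_{x,a}E$, and $\Pi_a$ by $E^{-1}\widetilde\Pi_aE$. Estimate $\nu_x$ by the empty-path row of $M_x$, restricted to the chosen columns, times $\widetilde I_{x,x_0}E$.
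\item Obtain $\theta$ from (\ref{eq:reg}) by least squares, $\xi$ from (\ref{eq:hm}) at $x_0$, and $Y$ from (\ref{eq:value}) and $v_j^b=V_j+\ln p_j^b$. Sort the latent states and form $\gamma_0=(\vartheta_0,Y_0)$.
\item Let $\vartheta_1$ minimize $Q(\vartheta,\Upsilon(\vartheta;\gamma_0))$ over $\|\vartheta-\vartheta_0\|\le N^{-1/4}$, where
\[
\Upsilon(\vartheta;\gamma_0)=Y_0-\nabla_YG(\gamma_0)^{-1}\big[G(\gamma_0)+\nabla_\vartheta G(\gamma_0)(\vartheta-\vartheta_0)\big].
\]
\end{enumerate}
\end{algorithm}

The coefficients in Step 3 are drawn once from a distribution with a density. Step 6 is the SLC update of \citet{f2026}.

\begin{prop}\label{prop:slc}
Suppose the true model satisfies Assumptions \ref{as:graph}, \ref{as:rel}, \ref{as:pers}(c), \ref{as:rank} and \ref{as:par}. Fix $T\ge2L+2$ and let $N\to\infty$.

(1). (Initial estimator) $\gamma_0-\gamma^*=O_p(N^{-1/2})$.

(2). (Global solution) With probability approaching one, (\ref{eq:obj}) has a global solution $\widehat\gamma=(\widehat\vartheta,\widehat Y)$. The Fisher information $\mathcal I$ for $\vartheta$ is nonsingular, and $\sqrt N(\widehat\vartheta-\vartheta^*)\to_dN(0,\mathcal I^{-1})$.

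(3). (Efficiency) With probability approaching one, the problem in Step 6 is strictly convex. Moreover, $\vartheta_1-\widehat\vartheta=O_p(1/N)$.
\end{prop}

Global identification, the rank of $M_x$ and the nonsingularity of $\mathcal I$ are all derived here. The bound on $T$ is a worst case: $L$ may be replaced by any length at which every $M_x$ has rank $k$.

\subsection{Limits of the results}

\begin{prop}\label{prop:sharp}
(1). (Persistence) If Assumption \ref{as:pers}(b) is weakened to $\rho=1/2$, or Assumption \ref{as:pers}(a) to $\langle f,\Pi_af\rangle\ge0$, then $\theta$ need not be identified, even from an infinite panel.

(2). (Relevance) Proposition \ref{prop:id}(1) is false without Assumption \ref{as:rel}.

(3). (Panel length) There are a design and $(\Theta,\pl,\kappa)$ with the following property. For each $\rho\in(1/2,1)$ there is $C$ such that, for every $T$, two models in $\M$ have the same $T$-period law and values of $\theta$ that differ by $e^{-CT}$.
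\end{prop}

By (3), no estimator attains accuracy $\varepsilon$ uniformly with $o(\log(1/\varepsilon))$ periods, however large $N$ is. The example behind (2) exchanges state dependence with serial correlation \citep{h1981}. It is a nonlinear version of the common factor ambiguity in linear dynamic models \citep{s1980}.

\section{Examples}\label{sec:ex}

\subsection{Entry game with time-varying unobserved heterogeneity}

\subsubsection*{Settings}

As in \citet{f2026}, let $x=(z,d)$, where $z$ is market size and $d\in\{0,1\}^J$ is last period's action profile. There are $J\ge2$ firms, and an active firm earns
\[
\theta_{RS}z-\theta_{RN}\ln\Big(1+\sum_{l\ne j}a_l\Big)-\theta_{EC}(1-d_j)+\xi_j(1,s),\qquad \theta_{RS}\ne0,\quad\theta_{EC}>0.
\]
An inactive firm earns only its private shock. Market size follows an irreducible chain with positive diagonal and at least three values. The latent state is exogenous.

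\subsubsection*{Verification}

Assumption \ref{as:graph} holds, with $\X_a=\{(z,d):d=a\}$. The latent chain in the experiment of \citet{f2026} stays unchanged with probability $0.8$, so it satisfies Assumptions \ref{as:pers}(b) and \ref{as:pers}(c).

For the rank conditions, first let $\theta_{RN}=0$, and let either $\beta=0$ or $z$ be serially independent. Then firm $j$ is active with probability $\Lambda(\theta_{RS}z+\theta_{EC}d_j+c_j(s))$ for some function $c_j$, where $\Lambda$ is the logistic function. For fixed $s$, write this as $\alpha_j(z)+\lambda_j(z)d_j$. The function $\lambda_j$ is strictly log-concave, because
\[
\Lambda(u+\theta_{EC})-\Lambda(u)=\frac{(e^{\theta_{EC}}-1)e^u}{(1+e^u)(1+e^{u+\theta_{EC}})}.
\]
Suppose $Z(s)g=0$ for a nonconstant $g:\{0,1\}^J\to\mathbb R$, so that $E[g(a)|z,d,s]$ does not depend on $z$. Write $g$ as a multilinear polynomial, and let $\prod_{j\in D}a_j$ be a monomial of highest degree in it. The coefficient of $\prod_{j\in D}d_j$ in $E[g(a)|z,d,s]$ is a nonzero multiple of $\prod_{j\in D}\lambda_j(z)$. A strictly log-concave function cannot take one value at three points, which is a contradiction. So Assumption \ref{as:rel} holds at every $s$.

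Assumption \ref{as:rank} also holds. A rival's incumbency moves only the competition regressor, own incumbency moves only the entry cost regressor, and $z$ moves the market size regressor.

If $\xi$ is bounded, the values in any equilibrium are within $O(|\theta_{RN}|)$ of those at $\theta_{RN}=0$, uniformly in $s$. Both assumptions therefore persist for small $|\theta_{RN}|$. If $\Ss$ is finite, they require only that finitely many analytic functions be nonzero. They then hold almost everywhere on any connected analytic family of parameters and equilibria that contains one of the points above.

\subsection{Engine replacement with an autoregressive latent state}

\subsubsection*{Settings}

In the model of \citet{rust1987}, keeping the engine ($a=0$) costs $\theta x$ with $\theta>0$. Mileage $x$ then rises by 0, 1 or 2 steps, each with positive probability, up to a cap. Replacement ($a=1$) pays $\xi(1,s)$ and restarts mileage from zero before the increment. Let $\xi(1,\cdot)$ be Lipschitz, and let
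\[
s_{t+1}=rs_t+m_{a_t}+\eta_{t+1},\qquad 0<r<1,\qquad \eta_{t+1}\sim N(0,\sigma^2).
\]
Suppose $\mu_1$ is bounded by a multiple of a normal law with variance $\sigma^2/(1-r^2)$.

\subsubsection*{Verification}

Assumption \ref{as:graph} holds, with $\X_0=\X$. The value of keeping is strictly decreasing in $x$ and the value of replacing does not depend on $x$, so Assumption \ref{as:rel} holds. Up to a constant, the regressor $H$ is expected discounted mileage without replacement. This is strictly increasing in $x$, so Assumption \ref{as:rank} holds.

For Assumption \ref{as:pers}(a), $\Pi_a$ is self-adjoint under its stationary normal law $\pi_a$, with Hermite eigenfunctions and eigenvalues $r^n>0$. Each $\mu_t$ is bounded by a multiple of a finite sum of normal laws with the stationary variance, so it has a density in $L^2(\pi_a)$.

It remains to bound the CCPs. Under any actions, $s_t$ stays within a bounded distance of the process $s_t^\circ$ that has the same shocks and no drift. Hence $V(x,s)$ is within a constant of the Lipschitz function $E\big[\sum_{t\ge0}\beta^t\ln(1+e^{\xi(1,s^\circ_t)})\,\big|\,s^\circ_0=s\big]$. It follows that the log odds of replacement differ from $\xi(1,s)$ by a bounded amount. The CCP ratios are therefore bounded, and $1/p_{x,a}\le Ce^{C|s|}$. Proposition \ref{prop:id}(1)--(2) thus applies under primitive conditions alone.

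\section{Conclusions}\label{sec:concl}

In dynamic discrete games, persistence of the latent state can take the place of an observed proxy. Together with a relevant observed state, it identifies the latent CCP process on any state space and restores two-step estimation. With finitely many latent states, it supplies the initial values that make one SLC step efficient.

Several questions remain. For latent states with unbounded payoff effects, such as the Gaussian example, we prove identification but give no estimator. The best exponent of $N$ in Proposition \ref{prop:rate} is unknown, and we have not studied finite-sample performance. Dynamic demand models estimated from market shares are outside our setting, so the question of \citet{f2026} is not answered here for them.

\appendix

\section{Proof}\label{sec:proof}

\subsection{Inversion formula (Proof of Lemma \ref{lem:formula})}

The loops used in Steps 1 and 3 exist by Assumption \ref{as:graph}(b). Their operators are invertible, by (\ref{eq:neumann}) or by Assumption \ref{as:pers}(c). Since $A_{x,a}=(p_{x,a}/p_{x',a})A_{x',a}$, $R_e$ has the stated value. Since $A_e$ does not depend on the end point of $e$, $I_e$ is the identity.

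In Step 2, $ER$ is a function bounded away from zero. Every state has an $a$-edge into the connected set $\X_a$, so any two states are joined by $a$-edges, and the ratios telescope along them. In Step 4,
\begin{equation}
W_{(x,x'),a}=\frac{p_{x_0,0}}{p_{x',0}}\cdot\frac{p_{x,a}-p_{x',a}}{p_{x_0,a}}.\label{eq:W}
\end{equation}
So $W(s)$ is $Z(s)$ with rescaled rows and columns. By Assumption \ref{as:rel}, its kernel is spanned by $p_{x_0}(s)=(p_{x_0,a}(s))_a$. Because $\iota'p_{x_0}=1$,
\begin{equation}
W'W+\iota\iota'\ \text{is positive definite and}\ (W'W+\iota\iota')\,p_{x_0}=\iota\ \text{at every }s.\label{eq:solve}
\end{equation}
This proves Step 4, with the inverse taken at each $s$. Step 5 follows from $R^a_{x,x_0}p_{x_0,a}=p_{x,a}$ and $\sum_ap_{x,a}=1$. \qed

\subsection{Identification (Proof of Proposition \ref{prop:id})}

Call a signed measure $\lambda$ on $\Ss$ \emph{dominated} if $|\lambda|\le C\mu_t$ for some $C$ and $t$. The first lemma extrapolates a spell to length zero.

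\begin{lem}\label{lem:extra}
Suppose Assumption \ref{as:pers} holds, $\lambda$ is dominated, and $f$ is bounded and measurable. If $\lambda A_{x,a}^nf=0$ for all $n\ge1$, then $\lambda f=0$.
\end{lem}

\begin{proof}
Write $A=A_{x,a}$ and $D=p_{x,a}$. Under (b), $I=\sum_{n\ge0}(I-A)^nA$ in norm, by (\ref{eq:neumann}). Under (c), the Cayley--Hamilton theorem expresses $I$ as a polynomial in $A$ without constant term. The claim follows in both cases.

Under (a), work in $L^2(\pi_a)$. The bounded operator $B=D^{1/2}\Pi_aD^{1/2}$ satisfies $\langle g,Bg\rangle>0$ for $g\ne0$. The functions $u=D^{-1/2}f$ and $\chi=D^{1/2}\,d\lambda/d\pi_a$ lie in $L^2(\pi_a)$, and $\lambda A^nf=\langle\chi,B^nu\rangle$ for $n\ge0$.

Let $\mathcal U$ be the closed span of $\{B^nu:n\ge1\}$, and let $g$ be $u$ minus its projection onto $\mathcal U$. Since $Bu\in\mathcal U$ and $B\mathcal U\subset\mathcal U$, we have $Bg\in\mathcal U$. Hence $\langle g,Bg\rangle=0$ and $g=0$. Thus $u\in\mathcal U$. By hypothesis $\chi\perp\mathcal U$, so $\lambda f=\langle\chi,u\rangle=0$.
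\end{proof}

The second lemma is the counterpart of Algorithm \ref{alg:inv} for subspaces.

\begin{lem}\label{lem:rigid}
Suppose Assumptions \ref{as:graph}--\ref{as:pers} hold. For each $x$, let $\mathcal L_x$ be a set of dominated measures, with $\lambda A_e\in\mathcal L_{x'}$ whenever $\lambda\in\mathcal L_x$ and $e=(x,a,x')$ is an edge. Let $\K_x$ be the space of bounded measurable $f$ with $\lambda f=0$ for all $\lambda\in\mathcal L_x$. Then all $\K_x$ equal one space $\K$, which is invariant under every $p_{x,a}$ and every $\Pi_a$.
\end{lem}

\begin{proof}
Each $\K_x$ is closed under bounded pointwise limits, and
\begin{equation}
A_{x,a}\K_{x'}\subset\K_x\quad\text{for every edge }(x,a,x').\label{eq:inv}
\end{equation}
Let $\G_x$ be the set of bounded measurable $g$ with $g\K_x\subset\K_x$. It is an algebra that contains the constants and is closed under bounded pointwise limits. By the monotone class theorem, it contains every bounded Borel function of finitely many of its elements. Note also that the ratios $p_{x,a}/p_{x',a}$ are bounded above and away from zero under each part of Assumption \ref{as:pers}.

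\emph{Step 1: $\K_x=(p_{x,a}/p_{x',a})\K_{x'}$ for all $x,x',a$.}
Take an edge $(x,a,x')$, put $r=p_{x,a}/p_{x',a}$, and let $f\in\K_{x'}$. Since $(x',a,x')$ is a loop, (\ref{eq:inv}) gives
\[
rA_{x',a}^nf=A_{x,a}A_{x',a}^{n-1}f\in\K_x\qquad(n\ge1).
\]
Lemma \ref{lem:extra}, applied to the measures $r\,d\lambda$ with $\lambda\in\mathcal L_x$, gives $rf\in\K_x$. So $r\K_{x'}\subset\K_x$.

Applying this along a path from $x'$ to $x$ gives a product of ratios $\tilde r$ with $\tilde r\K_x\subset\K_{x'}$. Then $r\tilde r\in\G_x$, hence $1/(r\tilde r)\in\G_x$, and
\[
r^{-1}\K_x=\tilde r\,(r\tilde r)^{-1}\K_x\subset\K_{x'}.
\]
This proves the claim for edges. It extends to all pairs because any two states are joined by $a$-edges.

Two consequences follow. First, all $\G_x$ equal one algebra $\G$. Second,
\begin{equation}
\K_{x'}\subset\K_x\ \Longrightarrow\ \K_{x'}=\K_x.\label{eq:eq}
\end{equation}
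Indeed, if $\K_{x'}\subset\K_x=r\K_{x'}$, then $1/r\in\G$. So $r\in\G$ and $\K_x\subset\K_{x'}$.

\emph{Step 2: $\K_x$ is constant on each $\X_b$.}
Take an edge $(x,b,x')$ with $x\in\X_b$, and let $f\in\K_{x'}$. Then $A_{x,b}f\in\K_x$. Since $(x,b,x)$ is a loop, $A_{x,b}^nf\in\K_x$ for all $n\ge1$. Lemma \ref{lem:extra} gives $f\in\K_x$. The claim follows from (\ref{eq:eq}) and the connectedness of $\X_b$.

\emph{Step 3: $p_{x_0,a}\in\G$.}
Define $W$ by (\ref{eq:W}), and let $f\in\K_{x_0}$ and $x,x'\in\X_b$. By Steps 1 and 2, both $(p_{x,a}/p_{x_0,a})f$ and $(p_{x',a}/p_{x_0,a})f$ lie in $\K_{x'}$. Multiplying their difference by $p_{x_0,0}/p_{x',0}$ gives $W_{(x,x'),a}f\in\K_{x_0}$. So all entries of $W$ belong to $\G$. Statement (\ref{eq:solve}) uses only Assumption \ref{as:rel}, and it shows that $p_{x_0,a}$ is a bounded Borel function of these entries.

\emph{Step 4: conclusion.}
For $f\in\K_{x_0}$, Steps 1 and 3 give $p_{x,a}f=(p_{x,a}/p_{x_0,a})\,p_{x_0,a}f\in\K_x$. Summing over $a$ gives $f\in\K_x$. By (\ref{eq:eq}), all $\K_x$ coincide, and therefore $p_{x,a}\in\G$. Finally, for $f\in\K$, the function $\Pi_af$ is the bounded pointwise limit of $(p_{x,a}+1/n)^{-1}A_{x,a}f\in\K$.
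\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:id}]
(1). Form the equal mixture of the two models on the disjoint union of their latent spaces. It satisfies Assumptions \ref{as:graph}--\ref{as:pers}; under part (a), take the equal mixture of the two measures $\pi_a$.

Let $\lambda_x$ equal the first model's $\nu_x$ on the first space and minus the second model's $\nu_x$ on the second. Let $\mathcal L_x$ consist of the measures $\lambda_{x(w)}A_w$ for all paths $w$ that end at $x$. They are dominated, since $|\lambda_{x(w)}A_w|\le2\mu_{n+1}/F(w)$ in the mixture when $w$ has length $n$.

By (\ref{eq:path}), equality of the observed laws means that $1\in\K_x$ for all $x$. By Lemma \ref{lem:rigid},
\begin{equation}
\nu_x\big[g_1\Pi_{a_1}g_2\Pi_{a_2}\cdots\Pi_{a_{n-1}}g_n\big]\label{eq:moment}
\end{equation}
takes the same value in the two models for all polynomials $g_1,\dots,g_n$ in $p(s)$. These are the moments of the bounded vector $(p(s_1),\dots,p(s_n))$ on the event $x_1=x$, and they determine its law.

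(2). Expand $(I-\beta P_j^0)^{-1}=\sum_n\beta^n(P_j^0)^n$. Each entry of $(\bar H,\bar y)$ becomes a series with known coefficients in terms of the form (\ref{eq:moment}). The series converges absolutely, since $|\ln p_j^b|\le C\varphi$ and $(P_j^0)^n\varphi\le\varphi+Cn$. In each term, $g_1,\dots,g_{n-1}$ are nonnegative polynomials in $p$, and $g_n$ is either a polynomial or
\[
-\ln p_j^b(x',\cdot)=\sum_{l\ge1}\big(1-p_j^b(x',\cdot)\big)^l/l .
\]
By (1) and monotone convergence, every term is the same in the two models. Equation (\ref{eq:reg}) then determines $\theta$.

(3). A Borel injection between standard Borel spaces is an isomorphism onto its image, so we may take $s=p(s)$. Part (1) gives $\nu$ and the law of $(s_n,s_{n+1})$ under every action sequence. Hence it gives each $\Pi_a$ almost everywhere. If a set is null under all the stated laws, then $\Pi_a(s,\cdot)$ gives it no mass for almost every $s$. So $y_j^b$ and $H_j^b$ agree almost everywhere, and by (\ref{eq:hm}) so does $\xi_j$.
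\end{proof}

\subsection{Two-step estimator (Proof of Proposition \ref{prop:rate})}\label{app:rate}

A \emph{path polynomial} of type $(x,x')$ is a formal finite sum $U=\sum_wc_ww$ over paths from $x$ to $x'$. Its degree is the largest path length, and $|U|=\sum_w|c_w|$. Products are formed by concatenation, so $|UU'|\le|U||U'|$. In a given model, $U$ stands for the operator $\sum_wc_wA_w$, whose norm is at most $|U|$.

An operator $E$, defined in every model of $\M$, is \emph{accessible} with type $(x,x')$ if there are a constant $C$ and path polynomials $U_n$ of that type, common to all models, such that
\[
\deg U_n\le Cn,\qquad|U_n|\le C^n,\qquad\sup_\M\|E-U_n\|\le2^{-n}\qquad(n\ge1),
\]
and $U_n$ can be computed in $C^n$ operations. An error of order $r^{-n}$ with any $r>1$ suffices, after reindexing. Accessible operators are uniformly bounded. Hence their linear combinations and products are accessible, provided that the types match.

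Truncating nested series one at a time would make the degree a power of $n$. The next lemma keeps it linear.

\begin{lem}\label{lem:series}
Let $E$ be a $d\times d$ array of accessible operators of type $(x,x)$. Suppose $\sup_\M\|E\|\le q<1$ in the operator norm induced by $\sup_s\|f(s)\|$, for some norm on $\mathbb R^d$. If $|c_l|\le1$ for all $l$, the entries of $\sum_{l\ge0}c_lE^l$ are accessible.
\end{lem}

\begin{proof}
Let $U_n$ be the array of approximations, so that $\|E-U_n\|=O(2^{-n})$ uniformly. Fix $r\in(1,2)$ with $rq<1$. Put $B_1=U_{n_0}$ and $B_i=U_{n_0+i-1}-U_{n_0+i-2}$ for $i\ge2$. Then $E=\sum_iB_i$, and for large $n_0$,
\[
q'=\sup_\M\sum_{i\ge1}r^i\|B_i\|<1 .
\]
Also $\deg B_i\le C_1i$ and $|B_i|\le C_1^i$ for some $C_1\ge1$, where $|\cdot|$ is summed over entries.

Expand $\sum_lc_lE^l$ into the terms $c_lB_{i_1}\cdots B_{i_l}$, and keep those with $i_1+\dots+i_l\le n$. There are $2^n$ such terms. Each has degree at most $C_1n$ and coefficient sum at most $C_1^n$. There are $e^{O(n)}$ paths of length at most $C_1n$, so the kept terms can be computed in $e^{O(n)}$ operations. The other terms have total norm at most $r^{-n}\sum_l(q')^l$.
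\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rate}]
(1). We first check that Algorithm \ref{alg:inv} preserves accessibility. The inverses of loops are accessible by (\ref{eq:neumann}) and Lemma \ref{lem:series}. Every other inverse is that of a function or symmetric matrix $E(s)$ whose eigenvalues lie in a fixed interval $[c_1,c_2]\subset(0,\infty)$. For $W'W+\iota\iota'$, this follows from (\ref{eq:solve}), because $p(s)$ lies in a compact set determined by $\pl$ and $\kappa$. Lemma \ref{lem:series} with the Euclidean norm applies to $E^{-1}=c_2^{-1}\sum_l(I-E/c_2)^l$.

So $p_{x,a}$ and $\Pi_a$ are accessible with type $(x_0,x_0)$, and $I_{x,x_0}$ is accessible. The same then holds for $p_j^b$, $h_j^b$ and the entries of $P_j^b$. Lemma \ref{lem:series} covers $\ln p_j^b$, since $\|1-p_j^b\|\le1-\pl$. It covers $(I-\beta P_j^0)^{-1}$ with the maximum norm on $\mathbb R^\X$. Thus each entry $z$ of $(\bar H,\bar y)$ can be written as
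\[
z=\mu_1E1=\sum_x\nu_x\,I_{x,x_0}E\,1,
\]
where $E$ is accessible with type $(x_0,x_0)$.

Let $c_w$ be the coefficients of the $n$th approximations of the operators $I_{x,x_0}E$, and define for each market
\[
m_n=\sum_w\frac{c_w}{F(w)}\,1\{\text{the history begins with }w\}.
\]
By (\ref{eq:path}), the mean of $m_n$ is within $2^{-n}$ of $z$. There is $C_2\ge1$ such that $m_n$ uses at most $C_2n$ periods, $|m_n|\le C_2^n$, and the coefficients take at most $C_2^n$ operations.

Take the largest $n$ with $C_2n\le T$ and $(2C_2)^n\le\sqrt N$. If there is no such $n\ge1$, any point of $\Theta$ satisfies the claimed bound for large $C$. Otherwise the sample mean of $m_n$ has root mean squared error at most
\[
2^{-n}+C_2^n/\sqrt N\le2^{1-n}\le C(e^{-cT}+N^{-c}).
\]
If $\|\widehat H-\bar H\|\le\kappa/2$, then
\[
\|\widehat\theta-\theta\|\le(2/\kappa)\big(\|\widehat y-\bar y\|+\|\widehat H-\bar H\|\,\|\theta\|\big).
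\]
Otherwise $\|\widehat\theta-\theta\|\le(2/\kappa)\operatorname{diam}(\Theta)\|\widehat H-\bar H\|$. This proves the rate. The coefficients cost $O(\sqrt N)$ operations. Each market costs $O(n)=O(\log N)$, because only the initial segments of its history contribute.

(2). Treat $R_e=p_{x,a}/p_{x',a}$ and $I_e=I$ as additional symbols of their respective types. In part (1), the bound $\rho>1/2$ was used only to construct these two kinds of operators. The rest of that argument gives polynomials in the symbols $A_e,R_e,I_e$ whose values $z_l$ satisfy $|z_l-z|\le2^{-l}$ throughout $\M_0$.

Let $\Pi$ be the common kernel, and work in $L^2(\pi_0)$. For $A=D\Pi$ with $D=p_{x,a}$, put $B=D^{1/2}\Pi D^{1/2}$. Then $\|B\|\le1$ and $\langle g,Bg\rangle>0$ for $g\neq0$. For $0<\varepsilon\le1$,
\[
\|I-\tfrac{\varepsilon}{4}(\varepsilon I+B)\|^2\le1-\varepsilon^2/4 .
\]
A truncated Neumann series therefore gives polynomials $q_n$, common to all models, with $\|q_n(B)-(I/n+B)^{-1}\|\le1/n$.

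The operators $\varepsilon(\varepsilon I+B)^{-1}$ have norm at most one, and they tend to zero on the range of $B$ as $\varepsilon\to0$. That range is dense, since a vector $g$ orthogonal to it has $\langle g,Bg\rangle=0$. So $Bq_n(B)\to I$ strongly. Because $A=D^{1/2}BD^{-1/2}$ and $D\ge\pl$, also $Aq_n(A)\to I$ strongly. Hence
\[
A_eq_n(A_{(x',a,x')})\to R_e,\qquad q_n(A_{(x,b,x)})A_e\to I_e
\]
strongly. Strong convergence is preserved by finite sums and products, and each $\nu_x$ has a density in $L^2(\pi_0)$. Substitution thus gives known bounded statistics $m_{l,n}$, each based on finitely many periods, whose means tend to $z_l$ as $n\to\infty$.

Let $n\to\infty$ so slowly with $(N,T)$ that $m_{1,n},\dots,m_{n,n}$ use at most $T$ periods and are bounded by $N^{1/4}$. Their sample means satisfy $\bar m_{l,n}\to_pz_l$ for each $l$. Estimate $z$ by
\[
\widehat z=\bar m_{1,n}+\sum_{l=1}^{n-1}\big[\bar m_{l+1,n}-\bar m_{l,n}\big]_l,
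\]
where $[\cdot]_l$ truncates to $[-2^{1-l},2^{1-l}]$. The $l$th term converges in probability to $z_{l+1}-z_l$, and the terms have a summable deterministic bound. So $\widehat z\to_pz$. The least squares step is as in (1).
\end{proof}

\subsection{Efficient estimator (Proof of Proposition \ref{prop:slc})}

\begin{lem}\label{lem:hankel}
Under the assumptions of Proposition \ref{prop:slc}, every $M_x$ has rank $k$.
\end{lem}

\begin{proof}
By (\ref{eq:path}), $M_x$ is the product of the matrix with rows $\nu_{x(u)}A_u$ and the matrix with columns $A_w1$. We show that both families span $\mathbb R^k$. All signed measures are dominated, because $\mu_1$ has full support. Since the $p(s)$ are distinct, every function on $\Ss$ is a polynomial in $p$. So the space $\K$ in Lemma \ref{lem:rigid} is invariant under multiplication by any function.

First allow paths of any length. Take $\mathcal L_x$ to be the annihilator of the columns at $x$. Then $\K$ is their span. It contains $1$, so it is $\mathbb R^k$. Next take $\mathcal L_x$ to be the set of rows at $x$. If $\K\ne\{0\}$, it contains the indicator of some $s$. Then $\mu_1(s)=\sum_x\nu_x(s)=0$, a contradiction. So the rows also span.

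Now let $O_x^n$ be the span of the columns with length at most $n$, and let $d_n=\min_x\dim O_x^n$. Then $d_0=1$, and $O_x^{n+1}$ is spanned by $1$ and the spaces $A_eO_{x'}^n$ for edges $e$ from $x$ to $x'$. Suppose $d_n<k$. If every $O_x^{n+1}$ had dimension $d_n$, then $O_x^{n+1}=O_x^n$ for all $x$. The spaces would never grow again, contrary to the previous paragraph. So $\dim O_{x'}^{n+1}>d_n$ for some $x'$. Every state reaches $x'$ in at most $\Delta$ edges, and each $A_e$ is invertible. Hence $d_{n+1+\Delta}>d_n$, and so $d_L=k$. The same argument, with paths reversed and $\nu_x\ne0$ in place of $1$, applies to the rows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:slc}]
Let $P_\gamma$ be the law of the $T$-period history, $P^*=P_{\gamma^*}$, and $\widehat P$ the empirical law. Then $\widehat P-P^*=O_p(N^{-1/2})$. All entries of $M_x$ and $M_e$ are linear in this law, because $T\ge2L+2$.

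(1). Fix rows and columns for which each true $M_x^\circ$ is nonsingular, and run Steps 1--5 on $P^*$. Let $C_x$ be the matrix of the chosen columns $A_w1$. The factorization in Lemma \ref{lem:hankel} gives $\widetilde A_e=C_x^{-1}A_eC_{x'}$. An expression of type $(x,x')$ with value $U$ therefore takes the value $C_x^{-1}UC_{x'}$ on the $\widetilde A_e$. With $C=C_{x_0}$, Lemma \ref{lem:formula} gives
\[
\widetilde p_{x,a}=C^{-1}\operatorname{diag}(p_{x,a})\,C,\qquad\widetilde\Pi_a=C^{-1}\Pi_aC,\qquad\widetilde I_{x,x_0}=C_x^{-1}C .
\]
The $p(s)$ are distinct, so the random combination almost surely has simple real eigenvalues. Its eigenvectors are the columns of $C^{-1}$, up to order and scale. The scaling rule reads $E\iota=C^{-1}\iota$, so $E=C^{-1}$ up to order. The empty-path row is $\nu_xC_x$. Thus Step 4 returns $(p,\Pi,\nu)$, and Step 5 returns $\gamma^*$.

All inverted matrices are nonsingular, the eigenvalues are simple, and the ordering of latent states is strict. So Steps 1--5 define a smooth map $\Psi$ near $P^*$, with $\Psi(P^*)=\gamma^*$.

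It remains to account for the pivoting. After $i<k$ steps, the residual differs from the sample $M_x$ by a matrix of rank $i$. Its norm is therefore at least the $k$th singular value of the sample $M_x$. So the pivots, and hence the chosen minors, are bounded away from zero with probability approaching one. On such an event, for large $N$ and $\widehat P$ near $P^*$, the choice is one of finitely many that are valid at $P^*$. Hence $\gamma_0-\gamma^*=O_p(N^{-1/2})$.

(2). Fix one such $\Psi$. Let $\gamma$ be any point with $G(\gamma)=0$ whose law $P_\gamma$ is close to $P^*$; we do not assume that $\gamma$ is close to $\gamma^*$. At $P_\gamma$, the matrices that the algorithm inverts remain nonsingular and the eigenvalues remain simple. The identities used in (1) hold for the model $\gamma$ whenever this is so. Therefore
\begin{equation}
\Psi(P_\gamma)=\gamma.\label{eq:left}
\end{equation}

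Up to a constant, $Q(\gamma)$ is the Kullback--Leibler divergence $KL(\widehat P\|P_\gamma)$, and $KL(\widehat P\|P^*)=O_p(1/N)$. By Pinsker's inequality, all feasible $\gamma$ with $Q(\gamma)\le Q(\gamma^*)$ satisfy $P_\gamma-P^*=O_p(N^{-1/2})$ uniformly. By (\ref{eq:left}), they lie within $O_p(N^{-1/2})$ of $\gamma^*$. So, with probability approaching one, this set is compact and a global minimizer exists. It satisfies $\widehat\gamma-\gamma^*=O_p(N^{-1/2})$.

Near $\gamma^*$, the feasible set is the graph of a smooth function of $\vartheta$, with tangent matrix
\[
B(\gamma)=\begin{pmatrix}I\\-\nabla_YG(\gamma)^{-1}\nabla_\vartheta G(\gamma)\end{pmatrix}.
\]
On this graph, the map from $\vartheta$ to $P_\gamma$ has a smooth left inverse by (\ref{eq:left}), so its derivative is injective. The laws have a common finite support. Hence $\mathcal I$ is nonsingular, and the usual expansion of the score gives the normal limit.

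(3). The map $\vartheta\mapsto(\vartheta,\Upsilon(\vartheta;\gamma_0))$ is affine, with derivative $B(\gamma_0)$. So the objective $\widetilde Q$ in Step 6 has Hessian $B(\gamma_0)'\nabla^2Q\,B(\gamma_0)$. This converges in probability to $\mathcal I$, uniformly on the ball. The ball contains $\widehat\vartheta$ with probability approaching one.

Expanding $G(\widehat\gamma)=0$ around $\gamma_0$ gives $\Upsilon(\widehat\vartheta;\gamma_0)-\widehat Y=O_p(1/N)$. The first-order condition is $\nabla Q(\widehat\gamma)B(\widehat\gamma)=0$. Also $\nabla Q(\widehat\gamma)=O_p(N^{-1/2})$, because the score has mean zero at $\gamma^*$. Therefore
\[
\nabla\widetilde Q(\widehat\vartheta)=\nabla Q(\widehat\gamma)\big(B(\gamma_0)-B(\widehat\gamma)\big)+O_p(1/N)=O_p(1/N).
\]
Strong convexity gives $\vartheta_1-\widehat\vartheta=O_p(1/N)$.
\end{proof}

\subsection{Limits of the results (Proof of Proposition \ref{prop:sharp})}

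Parts (1) and (3) use one agent, $\X=\A=\{0,1\}$, $F\equiv1/2$ and $h(x,a)=ax$, with an exogenous latent state. Actions do not affect the future, so $p_{x,1}(s)=\Lambda(\theta x+\xi(1,s))$. Assumptions \ref{as:graph}, \ref{as:rel} and \ref{as:rank} hold whenever $\theta\ne0$, and $\bar H=1$. Let $x_1$ be uniform and independent of $s_1$.

\medskip
(1). Let $\theta=1$ and $\xi(1,s)=s$, with $s_t$ i.i.d.\ uniform on $\{-1,1\}$. This chain stays unchanged with probability $1/2$ and has $\langle f,\Pi f\rangle\ge0$. The data are i.i.d., and action 1 has probability $1/2$ at $x=0$ and $(\Lambda(0)+\Lambda(2))/2$ at $x=1$. The last number equals $\Lambda(\theta')$ for some $\theta'\in(0,1)$. So the model with parameter $\theta'$ and no latent state generates the same law.

\medskip
(2). Code the actions of one agent as $\pm1$. Let $x_{t+1}=a_t$ and $\beta=0$, and let $x_1$ be uniform. The first model has no latent state, and $p_{x,a}=(1+ax/2)/2$. In the second, $s\in\{-1,1\}$ stays unchanged with probability $3/4$, $E[s_1|x_1]=x_1/\sqrt7$, and
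\[
p_{x,a}(s)=\tfrac12\big(1+a(x+\sqrt7\,s)/4\big).
\]
In both, the log odds are odd functions on $\{-1,1\}^2$ and hence linear in $(x,s)$. So both are models of our form, and they satisfy Assumptions \ref{as:graph} and \ref{as:pers}.

Let $E_t$ denote expectation in the second model given the observed history up to $x_t$. If $E_ts_t=x_t/\sqrt7$, then
\[
E_t1\{a_t=a\}=\frac{1+ax_t/2}{2},\qquad E_t\big[s_t1\{a_t=a\}\big]=\frac{x_t+2a}{2\sqrt7}=\frac{2a}{\sqrt7}\cdot\frac{1+ax_t/2}{2}.
\]
Since $E[s_{t+1}|s_t]=s_t/2$, it follows that $E_{t+1}s_{t+1}=x_{t+1}/\sqrt7$. By induction, the two models generate the same observed law. Yet $p(s_1)$ is constant in the first and random in the second.

\medskip
(3). Take $\Theta=[1,2]$, and let $\xi(1,s)$ take values in $\Omega=\{-1,0,1\}$. This fixes admissible values of $\pl$ and $\kappa$. Given $\theta$, the $T$-period law of the data is a linear function $P(\theta,\zeta)$ of the law $\zeta$ of $(\xi(1,s_t))_{t\le T}$ on $\Omega^T$. We extend it linearly to signed $\zeta$.

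The three points $(\Lambda(u),\Lambda(1+u))$, $u\in\Omega$, lie on a strictly concave curve, so they are affinely independent. Hence, for $\delta\in[0,1]$, there is a $3\times3$ matrix $K$ with unit row sums and $\|K-I\|_\infty\le C_0\delta$ such that
\[
\Lambda\big((1+\delta)x+u\big)=\sum_{u'\in\Omega}K(u,u')\Lambda(x+u'),\qquad x\in\{0,1\},\ u\in\Omega .
\]
For any probability $\zeta$, this gives $P(1+\delta,\zeta)=P(1,\zeta+\eta)$, where $\eta=\zeta K^{\otimes T}-\zeta$. The signed measure $\eta$ has total mass zero, and $\|\eta\|_1\le(1+C_0\delta)^T-1$. It remains to choose $\zeta$ so that both $\zeta$ and $\zeta+\eta$ come from chains with staying probability at least $\rho$.

For a word $\omega\in\Omega^T$, consider a pointer that starts at its first letter and advances with probability $v$ each period, until it reaches the end. Let $\zeta_{\omega,v}$ be the law of the $T$ letters that it reads. This is a polynomial in $v$ of degree less than $T$, and $\zeta_{\omega,1}$ is the point mass at $\omega$. Lagrange interpolation at $v_i=i(1-\rho)/T$, $i=0,\dots,T$, gives
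\[
\zeta_{\omega,1}=\sum_i\ell_i\zeta_{\omega,v_i},\qquad|\ell_i|\le\frac{(T/(1-\rho))^T}{i!\,(T-i)!}\le\Big(\frac{2e}{1-\rho}\Big)^T .
\]
Let $\zeta$ be the uniform mixture of the $\zeta_{\omega,v_i}$. Then
\[
\zeta+\eta=\sum_{\omega,i}\Big[\frac{1}{3^T(T+1)}+\eta(\omega)\ell_i\Big]\zeta_{\omega,v_i}.
\]
The weights sum to one. They are nonnegative for $\delta=e^{-CT}$ if $C$ is large enough, depending only on $\rho$. Both mixtures are generated by the latent state $s=(\omega,i,\text{pointer position})$, which stays unchanged with probability at least $1-v_i\ge\rho$. So the two models belong to $\M$ and have the same $T$-period law, with parameters $1+\delta$ and $1$. \qed

\end{document}
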